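\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{font=\normalfont,label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{examples}[thm]{Examples}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\ox}{\otimes}

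\title[Covariant strong shift equivalence]{Covariant strong shift equivalence and a decomposition theorem for C*-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when an elementary strong shift equivalence of $C^*$-correspondences, regular or not, induces a gauge-equivariant Morita equivalence of Cuntz--Pimsner algebras. The criterion contains the theorem of Muhly, Pask, and Tomforde and the in-split theorem of Brix, Mundey, and Rennie. We also prove a converse: up to a shift of degree, the Morita equivalences obtained by composition are precisely those of finite lag. We then answer two questions of Brix, Mundey, and Rennie. Strong shift equivalence of full regular correspondences is generated by in-splits and out-splits, and this fails without fullness. A conjugacy of regular topological graphs is a composition of in-splits and their inverses if and only if it is a block map in both directions.
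\end{abstract}

\maketitle

\section{Introduction}

This paper compares three ways in which two $C^*$-correspondences may describe the same dynamics: they may be strong shift equivalent, they may be connected by state splittings, or their Cuntz--Pimsner algebras may be gauge-equivariantly Morita equivalent. Brix, Mundey, and Rennie \cite{BMR} showed that splittings give strong shift equivalences and, refining \cite{MPT}, that strong shift equivalences of regular correspondences give gauge-equivariant Morita equivalences. We replace regularity by a necessary and sufficient condition, and we find the exact converse of each implication.

The model is the work of Williams \cite{Williams} on shifts of finite type. Two such shifts are conjugate exactly when their matrices are strong shift equivalent, and by his \emph{decomposition theorem} every conjugacy is assembled from splittings and their inverses. Cuntz and Krieger \cite{CK} brought $C^*$-algebras into the subject. Carlsen and Rout \cite{CR} showed that the stabilised Cuntz--Krieger algebra, with its gauge action and its diagonal, is a complete invariant of strong shift equivalence. Bilich and Dor-On \cite{BD} recently proved that the graded Morita class of the Leavitt path algebra is a complete invariant as well.

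Muhly, Pask, and Tomforde \cite{MPT} call correspondences $X$ and $Y$ elementary strong shift equivalent if $X\cong R\ox S$ and $Y\cong S\ox R$. They proved that $\cO_X$ and $\cO_Y$ are then Morita equivalent if $X$ and $Y$ are regular, and that this can fail otherwise. Gauge equivariance is proved in \cite[Theorem 3.5]{BMR} and \cite[Theorem 6.7]{Ery}, and Bilich, Dor-On, and Ruiz \cite{BDR} showed that a chain with regular endpoints can be made regular throughout. Beyond the regular case, the conclusion is known for Morita equivalent correspondences \cite{MS,EKK} and for in-splits \cite[Theorem 4.24]{BMR}. For graphs, see \cite{BP,BG}.

Our first result (Theorem~\ref{thm:sharp}) is that an arbitrary pair $(R,S)$ induces a gauge-equivariant Morita equivalence if and only if it is \emph{covariant}. This is an explicit condition on covariance ideals, and it is automatic for regular correspondences. For a factorisation of the left action it reduces to the conditions defining an in-split, so those conditions cannot be weakened.

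The second result (Theorem~\ref{thm:converse}) is a converse, again for arbitrary correspondences. There is a chain of covariant pairs from $X$ to $Y$ if and only if there is a gauge-equivariant Morita equivalence between $\cO_X$ and $\cO_Y$ of \emph{finite lag}, that is, one which moves the natural filtrations by a bounded amount. In particular, strong shift equivalence of regular correspondences can be read off from the Cuntz--Pimsner algebras. Such a characterisation was not expected in \cite{BMR}, for want of a diagonal. Here the filtration takes the place of the diagonal.

It is asked in \cite[Section 1]{BMR} whether every strong shift equivalence is a composition of splittings. We show that the answer is yes for regular correspondences as soon as one of the two is full (Theorem~\ref{thm:decomposition}). Without fullness the answer is no (Example~\ref{ex:plane}), and the same theorem identifies the relation that splittings do generate. For arbitrary correspondences, covariant strong shift equivalence is generated by in-splits and one further move, a restriction to an ideal (Theorem~\ref{thm:trims}).

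The corresponding question for conjugacies of topological graphs is raised in \cite[Remark 4.12]{BMR}. For regular topological graphs we show that a conjugacy decomposes exactly when it is a block map in both directions (Theorem~\ref{thm:graphs}). We also give two conjugate graphs on the circle whose correspondences are not even strong shift equivalent (Example~\ref{ex:circle}). Thus finite lag cannot be omitted from our converse, nor replaced by preservation of the diagonal. We do not consider the weaker relation of shift equivalence.

Two of our tools are borrowed. The sufficiency of covariance is proved with the bipartite inflation of \cite{MPT}. Lemma~\ref{lem:interpolate} intersects one coefficient algebra with the filtration defined by another, and this is the device used for finite graphs in \cite[Section 3]{BD}. The main new difficulty is that, for a correspondence which is not both regular and full, an equivariant Morita equivalence need not come from the fixed point algebras. This is handled in Proposition~\ref{prop:trim}.

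In Section~\ref{sec:prelim} we fix notation and describe Cuntz--Pimsner algebras through their generating subspaces. Section~\ref{sec:sse} contains the criterion and its converse. Section~\ref{sec:in} treats in-splits, including those of topological graphs, and Section~\ref{sec:out} treats out-splits and the decomposition theorem.

\section{Correspondences and Cuntz--Pimsner algebras}\label{sec:prelim}

\subsection{$C^*$-modules and correspondences}

We use the notation of \cite{BMR} and refer to \cite{Lance} for Hilbert modules. Thus $\End(R)$ and $\End^0(R)$ are the adjointable and the compact operators on a Hilbert $B$-module $R$. We write $(R\mid R)$ for the closed span of the inner products, and $R$ is \emph{full} if $(R\mid R)=B$. If $J$ is an ideal of $B$, then $\End^0(RJ)$ is an ideal of $\End^0(R)$.

All correspondences are nondegenerate, and we identify isomorphic correspondences. No countability assumption is made unless it is stated. The \emph{covariance ideal} of an $A$--$B$-correspondence $R$ is
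\[
J_R=\phi_R^{-1}(\End^0(R))\cap\ker(\phi_R)^\perp .
\]
It is the largest ideal of $A$ acting injectively by compacts, and $R$ is \emph{regular} if $J_R=A$.

If $W$ is a correspondence over $D$ and $N$ is a full Hilbert $D$-module, then
\[
W^N=N\ox_D W\ox_D N^*
\]
is a correspondence over $\End^0(N)$. These are the correspondences \emph{Morita equivalent} to $W$ in the sense of \cite{MS}. Note that $(W^N)^L\cong W^{L\ox N}$.

The Cuntz--Pimsner algebra $\cO_X$ is generated by the universal representation of $X$ that is covariant on $J_X$, and this representation is injective \cite{Pimsner,Kat04}. We need two theorems of Katsura. If a $C^*$-algebra $C$ is generated by an injective representation of $X$ that admits a gauge action, then there is a surjection $C\to\cO_X$ taking generators to generators \cite[Proposition 7.14]{Kat07}. If the representation is also covariant, then this map is an isomorphism \cite[Theorem 6.4]{Kat04}.

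\subsection{Presentations}

For subsets $U$ and $V$ of a $C^*$-algebra, $UV$ and $U+V$ always denote \emph{closed} linear spans. A \emph{$\bT$-algebra} is a $C^*$-algebra $C$ with a circle action. Its spectral subspaces are written $C_k$, and elements of $C_k$ have \emph{degree} $k$.

\begin{defn}
A \emph{system} in a $\bT$-algebra $C$ is a pair $(A,X)$, where $A\subseteq C_0$ is a $C^*$-subalgebra and $X\subseteq C_1$ is a closed subspace with $AX=X=XA$ and $X^*X\subseteq A$. Then $X$ is a correspondence over $A$, and we identify $XX^*$ with $\End^0(X)$. The system is a \emph{presentation} of $C$ if it generates $C$ and $J_X\subseteq XX^*$.
\end{defn}

A presentation identifies $C$ equivariantly with $\cO_X$. With $X^0=A$, put
\[
\cF_n(X)=\sum_{0\le i,j\le n}X^iX^{*j}\qquad\text{and}\qquad A^{[n]}=\sum_{0\le i\le n}X^iX^{*i}.
\]
Then $\cF_m(X)\cF_n(X)\subseteq\cF_{m+n}(X)$, and $\bigcup_n\cF_n(X)$ is dense in $C^*(A,X)$. Each $A^{[n]}$ is a $C^*$-algebra. Averaging over the circle shows that $\cF_n(X)\cap C_0=A^{[n]}$ and $\cF_n(X)\cap C_1\subseteq XA^{[n]}$. We call a set \emph{$X$-local} if it is contained in some $\cF_n(X)$.

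\begin{lemma}\label{lem:basic}
Let $(A,X)$ be a system that generates $C$.
\begin{enumerate}
\item If $c\in C_k$ with $k\ge1$, then $c\in X(X^*c)$.
\item An element $c\in C_0$ satisfies $X^*cX\subseteq A$ if and only if $c=a+c'$ with $a\in A$ and $c'\in XX^*$.
\item The system is a presentation if and only if every nonzero invariant ideal of $C$ has nonzero intersection with $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Averaging gives $C_k=X^kC_0$ for $k\ge1$, and $C_0=A+XC_0X^*$. An approximate unit of $XX^*$ is a left approximate unit for $XC$, which proves (i). Since $XC_0X^*$ is an ideal of $C_0$, every $c\in C_0$ is a sum $a+c'$ with $a\in A$ and $c'\in XC_0X^*$. If $X^*cX\subseteq A$, then $X^*c'X\subseteq A$. Using the approximate unit on both sides, we get $c'\in X(X^*c'X)X^*\subseteq XX^*$. The other direction of (ii) is clear.

If $(A,X)$ is a presentation, then the quotient by an invariant ideal that misses $A$ is injective by \cite[Theorem 6.4]{Kat04}. Conversely, the kernel of the surjection $C\to\cO_X$ is an invariant ideal that misses $A$.
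\end{proof}

By (iii), a system in $C$ that contains a presentation of $C$ is itself a presentation. In particular, let $(A,X)$ be a presentation and let $B$ be a $C^*$-algebra with $A\subseteq B\subseteq A^{[1]}$. Then $BX=X$, and $(B,XB)$ is a presentation, which we call a \emph{refinement} of $(A,X)$. For instance, $(A^{[n]},XA^{[n]})$ is obtained by $n$ refinements. We will see in Proposition~\ref{prop:insplit} that refinements are the same as in-splits. The next lemma adapts an argument of \cite[Section 3]{BD}.

\begin{lemma}\label{lem:interpolate}
Let $(A,X)$ and $(B,Y)$ be presentations of $C$ with $A\subseteq B$ and $X\subseteq Y$. If $B$ is $X$-local, then $(B,Y)$ is obtained from $(A,X)$ by finitely many refinements.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(i) we have $Y\subseteq XX^*Y\subseteq XB\subseteq Y$. Put $D_k=B\cap A^{[k]}$, so that $D_0=A$ and $D_m=B$ for some $m$. Since $X^*BX\subseteq B$ and $X^*A^{[k+1]}X\subseteq A^{[k]}$, we have $X^*D_{k+1}X\subseteq D_k$. Hence $D_kX\subseteq X(X^*D_kX)\subseteq XD_k$, so $(D_k,XD_k)$ is a system, and therefore a presentation. Lemma~\ref{lem:basic}(ii), applied to this presentation, gives $D_{k+1}\subseteq D_k^{[1]}$.
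\end{proof}

\section{Strong shift equivalence}\label{sec:sse}

Let $X$ and $Y$ be correspondences over $A$ and $B$. An \emph{elementary strong shift equivalence} from $X$ to $Y$ is a pair $({}_AR_B,{}_BS_A)$ together with isomorphisms $R\ox_BS\cong X$ and $S\ox_AR\cong Y$. A \emph{strong shift equivalence} is a finite chain of these. Nothing is lost by our standing assumption, since each correspondence in a chain may be replaced by its nondegenerate part.

By an \emph{equivalence} we mean a gauge-equivariant $\cO_X$--$\cO_Y$-imprimitivity bimodule $\cE$ \cite{Combes}. We compute in its linking algebra. This is a $\bT$-algebra $C$ with complementary full invariant multiplier projections $P$ and $Q$ such that $PCP=\cO_X$, $QCQ=\cO_Y$, and $PCQ=\cE$. A \emph{shift} of $\cE$ is obtained by multiplying the action on $\cE$ by a character of $\bT$.

\subsection{Covariance}

We say that $(R,S)$ \emph{induces} $\cE$ if $R$ and $S$ can be identified with closed subspaces of $PC_0Q$ and $QC_1P$ in such a way that $A$, $B$, $R$, and $S$ generate $C$, and the module actions, the inner products, and the two given isomorphisms come from the operations of $C$. The equivalences of \cite{MPT,BMR} are of this form. Compare also the representable shift equivalences of \cite{CDE}.

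\begin{defn}\label{def:covariant}
An elementary strong shift equivalence $(R,S)$ from $X$ to $Y$ is \emph{covariant} if
\begin{enumerate}[label=(C\arabic*)]
\item $\phi_R(J_X)\subseteq\End^0(RJ_S)$ and $\phi_S(J_Y)\subseteq\End^0(SJ_R)$;
\item $\End^0(R)=\phi_R(J_R)+\End^0(RJ_S)$ and $\End^0(S)=\phi_S(J_S)+\End^0(SJ_R)$; and
\item $B=J_S+(R\mid R)$ and $A=J_R+(S\mid S)$.
\end{enumerate}
A strong shift equivalence is \emph{covariant} if each of its steps is.
\end{defn}

\begin{thm}\label{thm:sharp}
An elementary strong shift equivalence between arbitrary correspondences induces an equivalence of their Cuntz--Pimsner algebras if and only if it is covariant. The induced equivalence is unique up to isomorphism.
\end{thm}

\begin{proof}
Suppose that $(R,S)$ is covariant. Let $Z=R\oplus S$ be the bipartite inflation over $A\oplus B$, so that $J_Z=J_R\oplus J_S$. Give $C=\cO_Z$ the circle action that fixes $A$, $B$, and $R$ and has $S$ in degree one. Let $P$ and $Q$ be the multiplier projections determined by $A$ and $B$. Identify $X$ with $RS$ and $Y$ with $SR$. Since $PZ^{2i}=X^i$ and $PZ^{2i+1}=X^iR$, we have
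\[
PCP=\sum_{i,j\ge0}X^i(A+RR^*)X^{*j}.
\]
In $C$, each $a\in J_R$ equals $\phi_R(a)\in RR^*$, and similarly $J_S\subseteq SS^*$. Thus (C2) gives $RR^*=J_R+RJ_SR^*\subseteq A+XX^*$, so $(A,X)$ generates $PCP$. The ideal $J_X$ acts injectively on $R$, and by (C1) it acts by compacts. Hence $J_X\subseteq J_R$, and (C1) now gives $J_X\subseteq RJ_SR^*\subseteq XX^*$. So $(A,X)$ is a presentation of $PCP$. By (C3), $B\subseteq SS^*+R^*R\subseteq CPC$, so $P$ is full. The same arguments apply to $Q$, and $(R,S)$ induces $PCQ$.

Conversely, suppose that $(R,S)$ induces $\cE$, with linking algebra $C$. The ideals $I=A\cap RR^*$ and $J=B\cap SS^*$ act injectively by compacts, so $I\subseteq J_R$ and $J\subseteq J_S$. We claim that
\begin{equation}\label{eq:star}
c\in XX^*\ \text{ and }\ R^*cR\subseteq B\quad\Longrightarrow\quad c\in RJR^*.
\end{equation}
Indeed, $c\in RSS^*R^*$ gives both $R^*cR\subseteq SS^*$ and $c\in R(R^*cR)R^*$.

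Applying \eqref{eq:star} to elements of $J_X$ gives $J_X\subseteq RJR^*$, and in particular $J_X\subseteq I$. Next let $k\in RR^*$. Then $X^*kX\subseteq S^*BS\subseteq A$, so Lemma~\ref{lem:basic}(ii) gives $k=a+c$ with $a\in A$ and $c\in XX^*$. By \eqref{eq:star} we have $c\in RJR^*$, and so $a=k-c\in I$. With the symmetric statements, we have proved (C1) and
\begin{equation}\label{eq:compacts}
RR^*=I+RJR^*,\qquad SS^*=J+SIS^*\subseteq J+YY^*,
\end{equation}
which gives (C2).

The algebra $C$ is densely spanned by the spaces $Z^iZ^{*j}$, where $Z=R+S$. Inspecting the first factor of $PZ^iZ^{*j}Q$ shows that $\cE=(R+S^*)\cO_Y$. Since $\cE^*\cE=\cO_Y$, the set
\[
(R+S^*)^*(R+S^*)=R^*R+Y^*+Y+SS^*
\]
generates $\cO_Y$ as an ideal. The quotient map $B\to B/(J+R^*R)$ and the zero map on $Y$ form a covariant representation, because $Y^*Y\subseteq R^*R$ and $J_Y\subseteq J$. By \eqref{eq:compacts}, the resulting homomorphism on $\cO_Y$ kills the displayed set, so it is zero. Hence $B=J+R^*R$, and (C3) follows by symmetry.

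Finally, by \eqref{eq:compacts} the inclusion of $\End^0(S)=SS^*$ in $\cO_Y$ is given by $\phi_S(b)+k\mapsto b+k\ox\Id_R$ for $b\in J$ and $k\in\End^0(SI)$. The same formula holds in $\cO_Z$. So the $\cO_Y$-valued inner product on $R+S^*$ is the same in $\cE$ as in $P\cO_ZQ$, and we obtain an equivariant unitary between these modules. It intertwines the left actions of $A$ and of $X$, since $(rs)m=r(sm)$ for $r\in R$, $s\in S$, and $m\in R+S^*$.
\end{proof}

\begin{examples}\label{ex:covariant}
(i) Suppose that $\phi_S$ is injective. Then $T\mapsto T\ox\Id_S$ is isometric on $\End(R)$. If $T\ox\Id_S$ is compact and $(e_\lambda)$ is an approximate unit of $\End^0(R)$, then $\|e_\lambda T-T\|=\|(e_\lambda T-T)\ox\Id_S\|\to0$, so $T$ is compact. It follows that if $X$ and $Y$ are regular, then so are $R$ and $S$. In this case $(R,S)$ is covariant, and we recover \cite[Theorem 3.14]{MPT} in its equivariant form.

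(ii) Suppose that $\phi_X=\psi\circ\alpha$, where $\alpha\colon A\to B$ is injective and nondegenerate and $\psi\colon B\to\End(X)$. Let $R=B$, and let $S$ be $X$ with left action $\psi$. Write $J_\psi=J_S$. Here $R$ is regular and full, so by (i) covariance reduces to
\begin{equation}\label{eq:insplit}
\alpha(J_X)\subseteq J_\psi\qquad\text{and}\qquad B=\alpha(A)+J_\psi.
\end{equation}
We always have $\alpha^{-1}(J_\psi)\subseteq J_X$. So \eqref{eq:insplit} says that $\alpha$ induces an isomorphism $A/J_X\to B/J_\psi$, which is the definition of an in-split in \cite[Definition 4.18]{BMR}.

(iii) Let $K$ be an ideal in a $C^*$-algebra $D$, and put $A=D\oplus D$ and $B=D\oplus K$. Let $R=B$ with the diagonal left action. Let $S=D$, with the first summand of $B$ acting on the left and the second summand of $A$ on the right. Then
\[
J_R=D\oplus K,\qquad J_S=D\oplus0,\qquad J_X=D\oplus0,\qquad J_Y=K\oplus0,
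\]
and $(R,S)$ is covariant. However, $A/J_X\cong D$ while $B/J_Y\cong (D/K)\oplus K$. For $D=C([0,1])$ and $K=C_0((0,1])$ these algebras are not Morita equivalent. So $X$ and $Y$ cannot be connected by regular strong shift equivalences, in-splits, and Morita equivalences.
\end{examples}

\subsection{Finite lag}

A covariant strong shift equivalence induces the tensor product of the equivalences induced by its steps. We now identify the equivalences that arise in this way.

\begin{defn}\label{def:lag}
A \emph{bridge} in an equivalence $\cE$ is a finite sum $M=\sum_kM_k$ of closed subspaces $M_k\subseteq\cE_k$ such that
\begin{enumerate}[label=(L\arabic*)]
\item $A\subseteq MM^*$ and $B\subseteq M^*M$; and
\item $M(B+Y)M^*$ is $X$-local and $M^*(A+X)M$ is $Y$-local.
\end{enumerate}
We say that $\cE$ has \emph{finite lag} if it contains a bridge. A bridge has \emph{degree zero} if $M=M_0$.
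\end{defn}

Averaging (L1) gives $A\subseteq\sum_kM_kM_k^*$ and $B\subseteq\sum_kM_k^*M_k$. Inserting $B\subseteq M^*M$ between factors gives
\[
MY^iY^{*j}M^*\subseteq(MYM^*)^i(MYM^*)^{*j}\qquad(i+j\ge1).
\]
So conjugation by $M$ takes $Y$-local sets to $X$-local sets, and similarly for $M^*$. In particular, if $M$ and $M'$ are bridges in composable equivalences, then $MM'$ is a bridge in their tensor product.

We will construct strong shift equivalences inside a single $\bT$-algebra $C$. Call a system $(A,X)$ in $C$ a \emph{corner presentation} if it is a presentation of $ACA$ and $CAC=C$.

\begin{lemma}\label{lem:move}
Let $(A,X)$ and $(B,Y)$ be corner presentations in $C$. Let $R=ARB\subseteq C_0$ and $S=BSA\subseteq C_1$ satisfy $R^*R\subseteq B$, $S^*S\subseteq A$, $RS=X$, and $SR=Y$. If $A\subseteq RR^*$ or $B=R^*R$, then $(R,S)$ is covariant and induces the equivalence $ACB$.
\end{lemma}

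\begin{proof}
We have $ACB=R(BCB)$ in the first case and $ACB=(ACA)R$ in the second. So the linking algebra of $ACB$ is generated by $A$, $B$, $R$, and $S$, and Theorem~\ref{thm:sharp} applies.
\end{proof}

The reversed pair $(S,R)$ then induces a shift of $BCA$. We use the lemma for three kinds of move.

\emph{Refinements.} If $(B,XB)$ is a refinement of $(A,X)$, take $R=B$ and $S=X$.

\emph{Morita equivalences.} Let $(B,Y)$ be a corner presentation, and let $N=NB\subseteq C_k$ satisfy $N^*N=B$. Then $(NN^*,NYN^*)$ is a corner presentation, and $NYN^*\cong Y^N$. Indeed, the hereditary subalgebra generated by $NN^*$ is $N(BCB)N^*$. It is full, and it is spanned by the spaces $NY^iY^{*j}N^*=(NYN^*)^i(NYN^*)^{*j}$. If $\cI$ is a nonzero invariant ideal in it, then $N^*\cI N$ meets $B$ nontrivially, so $\cI$ meets $NN^*$ nontrivially. When $k=0$ the lemma applies with $R=N$ and $S=YN^*$.

\emph{Trims.} Let $H$ be an ideal of $A$ with $XH=X$ or $HX=X$. Then $H$ and $X$ form an elementary strong shift equivalence between $X$ and the correspondence $HXH$ over $H$. If it is covariant, we call $HXH$ a \emph{trim} of $X$. By the lemma, with $R=H$ and $S=X$, this is the case whenever $(A,X)$ and $(H,HXH)$ are both corner presentations. For a regular graph, a trim deletes a set of sinks.

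The next proposition is the main step towards the converse. In the language of graphs, we first enlarge $H$ one layer at a time to a hereditary set, and then saturate it.

\begin{prop}\label{prop:trim}
Let $(D,W)$ be a presentation of $C$, and let $H$ be an ideal of $D$ such that $(H,HWH)$ is a presentation of $HCH$. Suppose that $D\subseteq\cF_n(W)H\cF_n(W)$. Then $HWH$ is obtained from $W$ by $2n$ trims, through corner presentations in $C$.
\end{prop}

\begin{proof}
The hypothesis gives $CHC=C$. So if $K\supseteq H$ is an ideal of $D$, every nonzero invariant ideal of $KCK$ meets $HCH$, and hence $H$, nontrivially. Thus $(K,KWK)$ is a corner presentation as soon as it generates $KCK$.

Consider the ideals $G_k=W^{*k}HW^k$ and $H_j=G_0+\dots+G_j$ of $D$. Lemma~\ref{lem:basic}(i) gives $G_kW\subseteq WG_{k+1}$, so $H_jW=H_jWH_{j+1}$. It follows that $HW^k\subseteq(H_jWH_j)^k$ for $k\le j$. Since
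\[
H_jCH_j\subseteq\sum_{k,l\le j}(HW^k)^*(HCH)(HW^l),
\]
the system $(H_j,H_jWH_j)$ generates $H_jCH_j$.

Let $l\le j+1$. The space $HW^{j+2}W^{*l}H$ has positive degree. Lemma~\ref{lem:basic}(i), applied to $(H,HWH)$, therefore gives
\[
HW^{j+2}W^{*l}H\subseteq(HWH)(HW^*H)W^{j+2}W^{*l}H\subseteq HWHW^{j+1}W^{*l}H.
\]
Multiply by $W^{*(j+1)}$ on the left and by $W^l$ on the right. As $W^*HWH\subseteq H$, we obtain
\begin{equation}\label{eq:convex}
G_{j+1}WG_l\subseteq G_jWG_l\qquad(l\le j+1).
\end{equation}
Hence $H_{j+1}WH_{j+1}=H_jWH_{j+1}$, and $H_jWH_j$ is a trim of $H_{j+1}WH_{j+1}$.

We next show that $T=\sum_{k\ge0}G_k$ equals $H_n$. The degree-zero part of $\cF_n(W)H\cF_n(W)$ is spanned by the spaces $W^iW^{*j}HW^kW^{*l}$ with $i-j+k-l=0$ and all indices at most $n$. If $j\le k$, such a space equals $W^iG_jW^{k-j}W^{*l}$, which lies in $W^lG_kW^{*l}$. The case $j\ge k$ follows by taking adjoints. Hence
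\begin{equation}\label{eq:cover}
D\subseteq\sum_{i\le n}W^iH_nW^{*i}.
\end{equation}
Iterating \eqref{eq:convex} gives $TWH_n\subseteq H_nW$. Since $TW=TWT$, we have $TW^iH_n=TW(TW^{i-1}H_n)$, and so $TW^iH_n\subseteq H_nC$ by induction on $i$. Now \eqref{eq:cover} gives $T=TD\subseteq H_nC$. An approximate unit of the ideal $H_n$ is thus a left approximate unit for $T$, and $T=H_n$.

Finally, consider the ideals $T_j=D\cap\sum_{i\le j}W^iTW^{*i}$ of $D$. We have $T_0=T$, and $T_n=D$ by \eqref{eq:cover}. Since $W^*TW\subseteq T$, we have $W^*T_{j+1}W\subseteq T_j$, and so $T_{j+1}W=T_{j+1}WT_j$. In particular, $T_jW^k=(T_jWT_j)^k$ for all $j$ and $k$, so $(T_j,T_jWT_j)$ generates $T_jCT_j$. The equality $T_{j+1}W=T_{j+1}WT_j$ now shows that $T_jWT_j$ is a trim of $T_{j+1}WT_{j+1}$.
\end{proof}

\begin{prop}\label{prop:chain}
An equivalence of finite lag is, up to a shift, induced by a chain consisting of refinements, trims, their inverses, and one Morita equivalence. If it has a bridge of degree zero, then $X$ and $Y$ have Morita equivalent iterated refinements.
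\end{prop}

\begin{proof}
After a shift we may write the bridge as $M=M_0+M_{-1}+\dots+M_{-n}$. Let $C$ be the algebra of matrices over the linking algebra indexed by $\{0,\dots,n\}$, where the matrix unit $e_{ij}$ has degree $i-j$. Identify the linking algebra with the corner at $e_{00}$. Put
\[
A'=\sum_{i=0}^nA\ox e_{ii},\qquad X'=X\ox e_{00}+\sum_{i=0}^{n-1}A\ox e_{i+1,i},\qquad M'=\sum_{i=0}^nM_{-i}\ox e_{i0}.
\]
The system $(A',X')$ generates the matrices over $\cO_X$, and it is a corner presentation by Lemma~\ref{lem:basic}(iii). Deleting the summands of $A'$ with indices $n,n-1,\dots,1$ in turn trims it to $(A,X)$. A set of matrices is $X'$-local exactly when its entries form an $X$-local set. So conjugation by $M'$ and by $M'^*$ preserves locality. Moreover, $M'\subseteq C_0$ and $M'^*M'=\sum_iM_{-i}^*M_{-i}\supseteq B$.

Choose $m$ with $M'(B+Y)M'^*\subseteq\cF_m(X')$, and let $(D,W)$ be the iterated refinement of $(A',X')$ with $D=(A')^{[m]}$. Then $M'M'^*\subseteq M'BM'^*\subseteq D$ and $M'YM'^*\subseteq W$. Put
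\[
N=DM',\qquad H=NN^*,\qquad B'=N^*N=M'^*DM',\qquad Y'=N^*WN.
\]
Then $H$ is an ideal of $D$, so $NN^*N=N$ and $(B',Y')$ is a system in $BCB=\cO_Y$. We have $B\subseteq M'^*M'\subseteq B'$ and $Y\subseteq M'^*M'YM'^*M'\subseteq Y'$, and $B'$ is $Y$-local. By Lemma~\ref{lem:interpolate}, $(B',Y')$ is an iterated refinement of $(B,Y)$. Consequently $(H,HWH)=(NN^*,NY'N^*)$ is a corner presentation, Morita equivalent to $(B',Y')$.

Since $M'M'^*\subseteq H$, we have
\[
A\subseteq\sum_iM_{-i}M_{-i}^*\subseteq\sum_i(A\ox e_{0i})H(A\ox e_{i0}).
\]
Also $A'=\sum_j(A\ox e_{j0})A(A\ox e_{0j})$ and $D=DA'$. Hence $D\subseteq\cF_l(W)H\cF_l(W)$ for some $l$. By Proposition~\ref{prop:trim}, applied in $DCD$, the correspondence $HWH$ is an iterated trim of $W$.

We have connected $X$ to $Y$ through $X'$, $W$, $HWH$, and $Y'$. Every step is an instance of Lemma~\ref{lem:move} in $C$, or the reverse of one. Multiplication therefore identifies the tensor product of the induced equivalences with a shift of $ACB=\cE$.

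If $M$ has degree zero we may take $n=0$. Then $X'=X$ and $A\subseteq H$, so $H=D$ and no trims occur.
\end{proof}

\begin{thm}\label{thm:converse}
Let $X$ and $Y$ be arbitrary correspondences. An equivalence between $\cO_X$ and $\cO_Y$ is, up to a shift, induced by a covariant strong shift equivalence if and only if it has finite lag. In particular, regular correspondences are strong shift equivalent if and only if their Cuntz--Pimsner algebras admit an equivalence of finite lag.
\end{thm}

\begin{proof}
One direction is Proposition~\ref{prop:chain}. For the other, bridges compose, so it suffices to treat a covariant pair $(R,S)$. We work in $\cO_Z$ as in the proof of Theorem~\ref{thm:sharp} and take $M=R+S^*$. By (C3), $A=J_R+S^*S\subseteq MM^*$. Since $RR^*\subseteq A+XX^*$, the spaces
\[
MBM^*=RR^*+X+X^*+S^*S\qquad\text{and}\qquad MYM^*=(X+S^*S)(RR^*+X)
\]
are $X$-local. The conditions on $M^*$ are symmetric.

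For the last statement we use \cite[Theorem B]{BDR}: if two regular correspondences are strong shift equivalent, then the intermediate correspondences can be chosen regular. Such a chain is covariant by Examples~\ref{ex:covariant}(i).
\end{proof}

\section{In-splits}\label{sec:in}

\subsection{Noncommutative in-splits}

An \emph{in-split} of $X$ is a factorisation $(\alpha,B,\psi)$ as in Examples~\ref{ex:covariant}(ii) that satisfies \eqref{eq:insplit}. We use the same name for the resulting correspondence $X\ox_\alpha B$. The following description recovers \cite[Theorem 4.24]{BMR} without its countability assumptions.

\begin{prop}\label{prop:insplit}
The in-splits of $X$ are, up to isomorphism, the refinements of the presentation $(A,X)$ of $\cO_X$. The maps $a\mapsto\alpha(a)$ and $xa\mapsto x\ox\alpha(a)$ induce a gauge-equivariant isomorphism $\cO_X\to\cO_{X\ox_\alpha B}$, which under this identification is the identity.
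\end{prop}

\begin{proof}
A refinement $(B,XB)$ factorises the left action through $B$, and $XB\cong X\ox_AB$. The factorisation is covariant by Lemma~\ref{lem:move}, so it is an in-split. Conversely, an in-split gives a covariant pair $(R,S)$ with $R=B$. In $\cO_Z$ we have $A\subseteq RR^*\subseteq A+XX^*$. Under the identification $RR^*=\End^0(R)=B$, the first inclusion is $\alpha$, and $B$ acts on $X=RS$ by $\psi$. So $X\ox_\alpha B\cong XB$ is a refinement. The last statement holds because $(B,XB)$ is a presentation of $\cO_X$.
\end{proof}

\begin{cor}\label{cor:iso}
Correspondences $X$ and $Y$ have a common iterated in-split if and only if there is a gauge-equivariant isomorphism $\cO_X\to\cO_Y$ carrying $\bigcup_n\cF_n(X)$ onto $\bigcup_n\cF_n(Y)$.
\end{cor}

\begin{proof}
A refinement does not change $\bigcup_n\cF_n(X)$. Conversely, identify the algebras by such an isomorphism. By the Baire category theorem, a closed subspace contained in $\bigcup_n\cF_n(X)$ is $X$-local, and likewise for $Y$. So $A\subseteq B^{[n]}$ and $X\subseteq YB^{[n]}$ for some $n$, and $B^{[n]}$ is $X$-local. Now apply Lemma~\ref{lem:interpolate}.
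\end{proof}

We can now give a decomposition theorem with no hypotheses on the correspondences.

\begin{thm}\label{thm:trims}
Two correspondences are covariantly strong shift equivalent if and only if they are connected by in-splits, trims, and their inverses.
\end{thm}

\begin{proof}
These moves are covariant. By Theorem~\ref{thm:converse} and Propositions~\ref{prop:chain} and~\ref{prop:insplit}, it remains to connect Morita equivalent correspondences.

Let $W$ be a correspondence over $D$ and let $N$ be a full Hilbert $D$-module. We first connect $W$ to $W^{W\oplus N}$. Let $C$ be the linking algebra of $N\ox_D\cO_W$, with the gauge action extended so that $N$ has degree one. Put $L=W+N\cong W\oplus N$. Then $L^*L=D$, $LD=L$, and $DL=W$. The system $(D+NN^*,L)$ is a presentation of $C$ by Lemma~\ref{lem:basic}(iii), and it trims to $(D,W)$. Let $(D',LD')$ be its refinement with $D'=D+NN^*+LL^*$. The ideal $H=LL^*$ of $D'$ satisfies $H(LD')=LD'$, and
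\[
H(LD')H=LLL^*=L(DL)L^*=LWL^*.
\]
Since $(LL^*,LWL^*)$ is a corner presentation, $W^L$ is a trim of $LD'$. This connects $W$ to $W^{W\oplus N}$.

Apply this to $W$ with the module $(N\ox W)\oplus D$, and to $W^N$ with the module $(W\oplus D)\ox N^*$. Both are then connected to $W^{W\oplus(N\ox W)\oplus D}$.
\end{proof}

\subsection{In-splits for topological graphs}

Let $E=(E^0,E^1,r,s)$ be a regular topological graph, so that $s$ is a local homeomorphism and $r$ is a proper continuous surjection. An in-split of $E$ is a factorisation $r=\alpha\circ\psi$ into proper continuous surjections $\psi\colon E^1\to V$ and $\alpha\colon V\to E^0$. The in-split graph has vertices $V$ and edges $E^1\times_{s,\alpha}V$, with $r(e,v)=\psi(e)$ and $s(e,v)=v$. Forgetting second coordinates is a conjugacy from its infinite path space to $(E^\infty,\sigma)$ \cite[Theorem 4.10]{BMR}. The inverse is
\[
e_1e_2\cdots\mapsto(e_1,\psi(e_2))(e_2,\psi(e_3))\cdots.
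\]

A conjugacy $h\colon E^\infty\to F^\infty$ is a \emph{block map} if, for some $n$, the first edge of $h(x)$ depends only on the first $n$ edges of $x$. For finite graphs this is automatic.

\begin{thm}\label{thm:graphs}
Let $E$ and $F$ be regular topological graphs. A conjugacy $h\colon E^\infty\to F^\infty$ is a composition of graph isomorphisms, in-split conjugacies, and their inverses if and only if $h$ and $h^{-1}$ are block maps.
\end{thm}

\begin{proof}
Necessity follows from the formulas above. For sufficiency, identify both path spaces with $\Omega=E^\infty$. The iterated dual graph of $F$, with vertices $F^n$ and edges $F^{n+1}$, is an iterated in-split of $F$. After replacing $F$ by it, we may assume that the initial $F$-vertex of $x\in\Omega$ determines the first $E$-edge of $x$. This vertex is in turn determined by the first $m$ edges of $x$ in $E$, for some $m$.

The maps from $\Omega$ onto $E^k$, $F^0$, and $F^1$ are proper surjections, hence quotient maps. So we may regard $C_0(E^k)$ and $C_0(F^0)$ as the functions in $C_0(\Omega)$ that factor through these spaces. The algebra $D_k=C_0(F^0)\cap C_0(E^k)$ contains $C_0(E^0)$, so $D_k=C_0(V_k)$ for a proper surjection $q_k\colon\Omega\to V_k$. We have $V_0=E^0$ and $V_m=F^0$, and the inclusions give proper surjections $\alpha_k\colon V_{k+1}\to V_k$.

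We claim that $q_{k+1}(ex)$ depends only on $e\in E^1$ and $q_k(x)$. Let $f\in D_{k+1}$. Choose $g\in C_c(E^1)$ with $g(e)=1$ and with $s$ injective on its support. The function
\[
f'(x)=\sum_{\sigma(y)=x}g(y_1)f(y)
\]
is continuous and compactly supported. The summand depends only on the first $k+1$ edges of $y$ in $E$, so $f'\in C_0(E^k)$. It also depends only on the first edge of $y$ in $F$, so $f'\in C_0(F^0)$. Thus $f'\in D_k$. Since $f(ex)=f'(x)$ whenever $ex$ is a path, the claim follows.

Let $G_k$ be the graph with vertices $V_k$ and edges $G_k^1=E^1\times_{E^0}V_k$, where
\[
s(e,q_k(x))=q_k(x)\qquad\text{and}\qquad r(e,q_k(x))=q_k(ex).
\]
The map $ex\mapsto(e,q_k(x))$ is a proper surjection $\Omega\to G_k^1$. So $\psi_k(e,q_k(x))=q_{k+1}(ex)$ defines a proper continuous surjection $G_k^1\to V_{k+1}$, and $r=\alpha_k\circ\psi_k$. This is an in-split of the regular topological graph $G_k$, and its in-split graph is $G_{k+1}$.

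Clearly $G_0=E$. The map $F^1\to G_m^1$ sending an edge to its $E$-edge and its source is continuous and proper, and it respects ranges and sources. It is bijective because, for $x\in\Omega$, the set $\sigma^{-1}(x)$ is parametrised both by the $F$-edges with source $q_m(x)$ and by the $E$-edges with source $q_0(x)$. Hence $F\cong G_m$. The resulting conjugacy $F^\infty\to E^\infty$ records the $E$-edges of a path, so it is $h^{-1}$.
\end{proof}

\begin{example}\label{ex:circle}
Let $E$ and $F$ both have the circle $\Sigma=\bR\cup\{\infty\}$ as vertex space and $\{0,1\}\times\Sigma$ as edge space. Put
\[
s(i,t)=t,\qquad r_E(i,t)=t/2,\qquad r_F(i,t)=(t+i)/2.
\]
A path is determined by its labels $\mathbf i=(i_1,i_2,\dots)$ and its range $t$. In these coordinates $\sigma_E(\mathbf i,t)=(\sigma\mathbf i,2t)$ and $\sigma_F(\mathbf i,t)=(\sigma\mathbf i,2t-i_1)$. Therefore
\[
h(\mathbf i,t)=\Big(\mathbf i,\ t+\sum_{k\ge1}i_k2^{-k}\Big)
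\]
is a conjugacy. The graph algebras are the algebras of the Deaconu--Renault groupoids of these systems (see \cite{Kat21} and \cite[Section 4.3]{BMR}). So they are isomorphic by a map preserving the gauge action and the diagonal.

The graph correspondences $X$ and $Y$ are full and regular, but they are not strong shift equivalent. Indeed, composing a chain of length $m$ would give $R$ and $S$ with $R\ox S\cong X^{\ox m}$ and $S\ox X^{\ox n}\ox R\cong Y^{\ox(m+n)}$ for all $n\ge0$. By Examples~\ref{ex:covariant}(i), $R$ and $S$ are regular, so they are modules of sections of vector bundles, of rank at most $d$ say. Count the distinct characters in a finite-dimensional representation of $C(\Sigma)$. Tensoring with $R$ or $S$ multiplies this number by at most $d$, and tensoring with $X$ does not increase it. But tensoring evaluation at $0$ with $Y^{\ox(m+n)}$ produces $2^{m+n}$ distinct characters. Hence $2^{m+n}\le d^2$ for all $n$, which is absurd. In particular, no sequence of splittings connects $E$ to $F$.
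\end{example}

\section{Out-splits}\label{sec:out}

\subsection{Noncommutative out-splits}

We recall \cite[Definition 5.6]{BMR}. An \emph{out-split} of a regular correspondence $X$ over $A$ consists of an inclusion $\alpha\colon A\to B$, a conditional expectation $\Lambda\colon B\to A$, and a Hilbert $B$-module structure $X_B$ on $X$ for which $A$ acts adjointably and
\[
x\cdot\alpha(a)=x\cdot a,\qquad\Lambda((x\mid y)_B)=(x\mid y)_A.
\]
Let $B^\Lambda$ be the $B$--$A$-correspondence obtained from $B$ with the inner product $\Lambda(b_1^*b_2)$. The out-split correspondence is $B^\Lambda\ox_AX_B$. It is elementary strong shift equivalent to $X\cong X_B\ox_BB^\Lambda$ \cite[Lemma 5.7]{BMR}. We call the out-split \emph{regular} if this correspondence is regular, which is not automatic. In-splits and their inverses always preserve regularity, since they preserve $A/J_X$.

\begin{lemma}\label{lem:morita}
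Morita equivalent regular correspondences are connected by a regular out-split, an in-split, an inverse in-split, and an inverse regular out-split. If both coefficient algebras are unital, they are also connected by a chain in which every out-split is regular, has a unital inclusion, and has a faithful expectation of finite index.
\end{lemma}

\begin{proof}
Let $W$ be a regular correspondence over $D$. Let $L$ be a Hilbert $D$-module and let $G\subseteq\End^0(L)$ be a nondegenerate $C^*$-subalgebra. Write $W[G,L]$ for $(D\oplus L)\ox_DW$, regarded as a correspondence over $D\oplus G$ with $G$ acting as zero on the right. It is regular, and its left action factors through $\End^0(D\oplus L)$. Hence $W^{D\oplus L}$ is an in-split of $W[G,L]$, and so is $W[G',L]$ whenever $G\subseteq G'\subseteq\End^0(L)$.

Let $B=D\oplus\End^0(D\oplus L)$, and write $T_{11}\in D$ for the upper left entry of $T\in\End^0(D\oplus L)$. Define
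\begin{align*}
\alpha(d)&=(d,d\oplus0), & \Lambda(d,T)&=\tfrac12(d+T_{11}),\\
x\cdot(d,T)&=xd, & (x\mid y)_B&=(2(x\mid y)_D,0).
\end{align*}
This is an out-split of $W$. Sending $(d,T)$ to $2^{-1/2}$ times the pair consisting of $d$ and the first column of $T$ identifies $B^\Lambda$ with $D\oplus D\oplus L$. So the out-split correspondence is $W[\End^0(D\oplus L),D\oplus L]$, and an in-split takes this to $W^{D\oplus D\oplus L}$. Now let $N$ be a full Hilbert $D$-module. Apply the construction to $W$ with $L=N\oplus N$, and to $W^N$ with $L=N^*\oplus N^*$. In both cases we reach $W^{D\oplus D\oplus N\oplus N}$.

For the unital statement we use a simpler out-split. Let $X$ be regular over $A=A'\oplus G$, and let $B=A'\oplus G^{k+1}$, with $G$ embedded diagonally and with $\Lambda$ averaging its copies. Let $B$ act on the right of $X$ through $A'$ and the first copy of $G$, and multiply the $G$-component of the inner product by $k+1$. The out-split correspondence is $X\oplus(GX)^{\oplus k}$, with the new copies of $G$ acting as zero on the right. We call this \emph{adding $k$ copies of $G$}.

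Suppose that $D$ and $D'=\End^0(N)$ are unital. Choose $n$ such that $D^{\oplus n}\cong N\oplus N^\perp$ and $N^*$ is a summand of $(D')^{\oplus n}$. Adding $n$ copies of $D$ takes $W$ to $W[D^n,D^{\oplus n}]$. This has the in-split $W[\End^0(D^{\oplus n}),D^{\oplus n}]$ in common with $W[D'\oplus\End^0(N^\perp),D^{\oplus n}]$. To the latter we add $n+1$ copies of $D'$, and a final in-split gives $W^{(D\oplus N)^{\oplus(n+1)}}$. By symmetry, the same correspondence is reached from $W^N$.
\end{proof}

\subsection{The decomposition theorem}

We say that regular correspondences are \emph{connected by splittings} if they are connected by in-splits, regular out-splits, and their inverses.

\begin{thm}\label{thm:decomposition}
For regular correspondences $X$ and $Y$, the following are equivalent:
\begin{enumerate}
\item $X$ and $Y$ are connected by splittings;
\item some equivalence between $\cO_X$ and $\cO_Y$ has a bridge of degree zero;
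\item $X$ and $Y$ have Morita equivalent iterated in-splits.
\end{enumerate}
If $X$ or $Y$ is full, then these conditions are also equivalent to:
\begin{enumerate}[resume]
\item $X$ and $Y$ are strong shift equivalent.
\end{enumerate}
In \textup{(i)}, a single out-split and a single inverse out-split suffice.
\end{thm}

\begin{proof}
An in-split or a regular out-split is, in one of its two directions, a pair $(R,S)$ with $R$ regular and full: we take $R=B$ or $R=B^\Lambda$, respectively. Then $R$ satisfies (L1), and it inherits (L2) from $R+S^*$. So $R$ is a bridge of degree zero. Such bridges are closed under adjoints and products, so (i) implies (ii). Propositions~\ref{prop:chain} and~\ref{prop:insplit} show that (ii) implies (iii). Lemma~\ref{lem:morita} shows that (iii) implies (i), with the stated number of out-splits. Clearly (i) implies (iv).

Suppose that (iv) holds and that $Y$ is full. By Theorem~\ref{thm:converse} there is an equivalence with a bridge $M$, and after a shift $M=M_0+\dots+M_n$. The space
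\[
M'=\sum_{k=0}^n\big(X^{*k}M_k+M_kY^{*k}\big)
\]
has degree zero. It satisfies (L2), because conjugation by $M$ and by $M^*$ preserves locality. Fullness of $Y$ gives $Y^{*k}Y^k=B$, and regularity of $X$ gives $A\subseteq X^kX^{*k}$. Therefore
\[
M'M'^*\supseteq\sum_kM_kBM_k^*\supseteq A\qquad\text{and}\qquad M'^*M'\supseteq\sum_kM_k^*AM_k\supseteq B.
\]
So $M'$ is a bridge of degree zero, and (ii) holds.
\end{proof}

After tensoring with the compact operators $\K$ on $\ell^2$, no out-splits are needed. This gives an analogue for correspondences of the theorem of Carlsen and Rout.

\begin{cor}\label{cor:stable}
Let $X$ and $Y$ be regular correspondences over $\sigma$-unital algebras, one of them full. The following are equivalent:
\begin{enumerate}
\item $X$ and $Y$ are strong shift equivalent;
\item $X\ox\K$ and $Y\ox\K$ have a common iterated in-split;
\item there is an isomorphism $\cO_X\ox\K\to\cO_Y\ox\K$, equivariant for the gauge actions tensored with the trivial action, that carries $\bigcup_n(\cF_n(X)\ox\K)$ onto $\bigcup_n(\cF_n(Y)\ox\K)$.
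\end{enumerate}
\end{cor}

\begin{proof}
The pair $(A\ox\K,X\ox\K)$ is a presentation of $\cO_X\ox\K$, so (ii) and (iii) are equivalent by Corollary~\ref{cor:iso}. They imply (i), since a Morita equivalence is an elementary strong shift equivalence.

Assume (i). By Theorem~\ref{thm:decomposition}, $X$ and $Y$ have iterated in-splits $W$ and $W^N$. The coefficient algebras $D$ and $\End^0(N)$ contain $A$ and $B$ nondegenerately, so they are $\sigma$-unital. Thus $N$ is a full countably generated module over a $\sigma$-unital algebra, and so $\ell^2\ox N\cong\ell^2\ox D$ \cite[Proposition 7.4]{Lance}. Hence $W^N\ox\K\cong W^{\ell^2\ox N}\cong W\ox\K$. Tensoring with $\K$ preserves refinements, so (ii) follows.
\end{proof}

\begin{example}\label{ex:plane}
Fullness cannot be dropped from Theorem~\ref{thm:decomposition}. Let $U=(0,\infty)\times\bR$, let $V=U\setminus\{(\frac12,0)\}$, and let $h(x,y)=(x+1,y)$. Then $h(U)\subseteq V\subseteq U$. Let $X$ and $Y$ be the correspondences of the regular topological graphs $(U,U,\Id,h)$ and $(V,V,\Id,h)$. Let $R$ be the correspondence with edge space $U$, range $\Id_U$, and source $h\colon U\to V$. Let $S$ have edge space $V$, range $\Id_V$, and source the inclusion $V\to U$. Then $R\ox S\cong X$ and $S\ox R\cong Y$.

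We have $XX^*=C_0(U)$ and $YY^*=C_0(V)$, so these are the fixed point algebras of $\cO_X$ and $\cO_Y$. If an equivalence $\cE$ had a bridge of degree zero, then by (L1) the space $\cE_0$ would be an imprimitivity bimodule between them. This is impossible, since $U$ and $V$ are not homeomorphic. So $X$ and $Y$ are elementary strong shift equivalent, but they are not connected by splittings.
\end{example}

\begin{rmk}
Allowing out-splits that are not regular does not change the conclusion of Example~\ref{ex:plane}. We show that the Morita class of $(\cO_X)_1(\cO_X)_1^*$ is preserved by every splitting. For regular $X$ this ideal is the whole fixed point algebra, and for in-splits the claim is clear.

Let $Y=S\ox R$ be any out-split of $X$, with $R=X_B$ and $S=B^\Lambda$, and put $H=(R\mid R)=(Y\mid Y)$. The element $(x\mid ay)_B$ acts on $S$ as $T_x^*\phi_X(a)T_y$, where $T_xs=x\ox s$, so $H$ acts by compacts. The expectation $\Lambda$ vanishes on $\ker\phi_S$. So if $b\in H\cap\ker\phi_S$, then $(xb\mid xb)_A=0$ for all $x$, and hence $b=0$. Thus $HS$ is regular as an $H$--$A$-correspondence. By Examples~\ref{ex:covariant}(i), $R$ is regular too, and so $H\subseteq J_Y$.

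As $Y=YH$, the system $(H,HY)$ is a presentation of $H\cO_YH$. The pair $(R,HS)$ connects the regular correspondences $X$ and $HY$, and $R$ is full over $H$, so $R$ is a bridge of degree zero. Hence $(\cO_X)_0$ is Morita equivalent to $H(\cO_Y)_0H$. The latter is Morita equivalent, via $Y(\cO_Y)_0H$, to $Y(\cO_Y)_0Y^*=(\cO_Y)_1(\cO_Y)_1^*$.
\end{rmk}

\begin{rmk}
The out-splits in Lemma~\ref{lem:morita} create sinks. For graphs they come from partitions with empty parts, which are permitted in \cite[Section 5.1]{BMR} and in \cite{ER}. They cannot be avoided, even when both endpoints are full. Consider the identity correspondence over $\C$. In-splits and their inverses keep the coefficient algebra inside the fixed point algebra $\C$. A full out-split has $B=(X_B\mid X_B)=\C$, and an inverse out-split passes to a subalgebra of $\C$. So no splitting through full correspondences changes it, although it is Morita equivalent to the identity correspondence over $M_2(\C)$.
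\end{rmk}

\begin{thebibliography}{99}

\bibitem{BP} T. Bates and D. Pask, \emph{Flow equivalence of graph algebras}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 367--382.

\bibitem{BD} B. Bilich and A. Dor-On, \emph{Graded classification of Leavitt path algebras in terms of strong shift equivalence}, arXiv:2609.11834.

\bibitem{BDR} B. Bilich, A. Dor-On, and E. Ruiz, \emph{Shift equivalence relations through the lens of $C^*$-correspondences}, arXiv:2411.05598.

\bibitem{BG} K. A. Brix and P. Gautam, \emph{On strong shift equivalence for row-finite graphs and $C^*$-algebras}, arXiv:2212.05481.

\bibitem{BMR} K. A. Brix, A. Mundey, and A. Rennie, \emph{Splittings for $C^*$-correspondences and strong shift equivalence}, arXiv:2305.01917.

\bibitem{CDE} T. M. Carlsen, A. Dor-On, and S. Eilers, \emph{Shift equivalences through the lens of Cuntz--Krieger algebras}, arXiv:2011.10320.

\bibitem{CR} T. M. Carlsen and J. Rout, \emph{Diagonal-preserving gauge-invariant isomorphisms of graph $C^*$-algebras}, J. Funct. Anal. \textbf{273} (2017), 2981--2993.

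\bibitem{Combes} F. Combes, \emph{Crossed products and Morita equivalence}, Proc. London Math. Soc. (3) \textbf{49} (1984), 289--306.

\bibitem{CK} J. Cuntz and W. Krieger, \emph{A class of $C^*$-algebras and topological Markov chains}, Invent. Math. \textbf{56} (1980), 251--268.

\bibitem{ER} S. Eilers and E. Ruiz, \emph{Refined moves for structure-preserving isomorphism of graph $C^*$-algebras}, arXiv:1908.03714.

\bibitem{EKK} G. K. Eleftherakis, E. T. A. Kakariadis, and E. G. Katsoulis, \emph{Morita equivalence of $C^*$-correspondences passes to the related operator algebras}, arXiv:1611.04169.

\bibitem{Ery} M. Ery\"uzl\"u, \emph{Passing $C^*$-correspondence relations to the Cuntz--Pimsner algebras}, arXiv:2107.10486.

\bibitem{Kat04} T. Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences}, J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{Kat07} T. Katsura, \emph{Ideal structure of $C^*$-algebras associated with $C^*$-correspondences}, Pacific J. Math. \textbf{230} (2007), 107--145.

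\bibitem{Kat21} T. Katsura, \emph{Topological graphs and singly generated dynamical systems}, preprint, 2021.

\bibitem{Lance} E. C. Lance, \emph{Hilbert $C^*$-modules}, London Math. Soc. Lecture Note Ser. 210, Cambridge University Press, 1995.

\bibitem{MPT} P. S. Muhly, D. Pask, and M. Tomforde, \emph{Strong shift equivalence of $C^*$-correspondences}, Israel J. Math. \textbf{167} (2008), 315--346.

\bibitem{MS} P. S. Muhly and B. Solel, \emph{On the Morita equivalence of tensor algebras}, Proc. London Math. Soc. (3) \textbf{81} (2000), 113--168.

\bibitem{Pimsner} M. V. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\mathbb{Z}$}, Fields Inst. Commun. \textbf{12} (1997), 189--212.

\bibitem{Williams} R. F. Williams, \emph{Classification of subshifts of finite type}, Ann. of Math. (2) \textbf{98} (1973), 120--153.

\end{thebibliography}

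\end{document}
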